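\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Wa}{W_{\rm aff}}
\newcommand{\Wam}{W_{\rm aff}^-}
\newcommand{\Wt}{\widetilde W_{\rm aff}}
\newcommand{\Wtm}{\widetilde W_{\rm aff}^-}
\newcommand{\At}{\widetilde{\mathbb A}_{\rm aff}}
\newcommand{\OK}{\Omega K}
\newcommand{\OKad}{\Omega K^{\rm ad}}
\newcommand{\scal}[1]{\langle #1\rangle}

\begin{document}

\title{Pieri formulas for the affine Grassmannian in all Lie types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M15, 14N35}

\begin{abstract}
For every simple group we give free generators of the rational homology ring of the affine Grassmannian, and a positive Pieri formula for each of them. The generators are linear sections of one Schubert variety (two in type $D$), and the coefficients count weighted chains in the Bruhat order. We also give a positive Pieri formula for Bott's integral generators, in terms of the classical cohomology of $G/B$. We do not obtain a rule for the product of two arbitrary Schubert classes.
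\end{abstract}

\maketitle

\section{Introduction}

In \cite{CP}, Chaput and Perrin computed the multiplication by the class of any antidominant translation in the homology of the adjoint affine Grassmannian. They proposed to deduce Pieri formulas for a set of generators of this ring in the classical types. We obtain such formulas from their result, by one method for all types, including the exceptional ones.

Let $G$ be a simple simply connected complex group of rank $r$, with maximal compact subgroup $K$, Weyl group $W$ and highest root $\Theta$. The Pontryagin ring $H_*(\OK)$ has a Schubert basis $(\xi_y)$ indexed by the set $\Wam$ of minimal representatives of $\Wa/W$. By Peterson's theorem \cite{LS}, its structure constants are the three-point genus zero Gromov--Witten invariants of $G/B$.

For a root $\gamma$, set $n_\gamma=(\Theta,\Theta)/(\gamma,\gamma)$. If $x\lessdot y$ is a covering relation in the Bruhat order, then $x^{-1}y$ is a reflection $t_{k\gamma^\vee}s_\gamma$, and we give the covering the \emph{weight}
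$$m(x,y)=|k|\,n_\gamma .$$
The weight of a saturated chain is the product of the weights of its coverings.

Let $i$ be a node of the Dynkin diagram, numbered as in Bourbaki. For a coweight $\mu$, let $\widehat{t_\mu}\in\Wa$ be obtained from the translation $t_\mu$ by removing its left factor of length zero. For $x\in\Wa$, let $N_i(x)$ be the total weight of the saturated chains going up from $x$ to one of the elements $\widehat{t_\mu}$ with $-\mu\in W\varpi_i^\vee$. Finally, let $p_{i,d}\in H_{2d}(\OK)$ be the class of a $d$-dimensional linear section of the Schubert variety of $\widehat{t_{-\varpi_i^\vee}}$ (see Definition \ref{def:p}).

\begin{thm}\label{thm:pieri}
For $y\in\Wam$, we have in $H_*(\OK)$
$$p_{i,d}\cdot\xi_y=\sum_x N_i(x)\,\xi_{xy},$$
where the sum runs over the $x\in\Wa$ such that $\ell(x)=d$, $\ell(xy)=d+\ell(y)$ and $xy\in\Wam$.
\end{thm}

An equivariant version is given in Proposition \ref{prop:equiv}. The proof of this formula is short. The main point of the paper is that these classes generate the ring.

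\begin{thm}\label{thm:gen}
Let $e_1,\dots,e_r$ be the exponents of $G$. Take $i=1$ in types $A$, $B$, $C$, $F$ and $i=r$ in types $E$, $G$. Then $H_*(\OK,\Q)$ is the polynomial ring in
$$p_{i,e_1},\dots,p_{i,e_r}.$$
In type $D_r$ it is the polynomial ring in $p_{1,1},p_{1,3},\dots,p_{1,2r-3}$ and $p_{r,r-1}$.
\end{thm}

In types $A$, $B$, $C$ and $G$ these generators are multiples of Schubert classes, and we get equivariant formulas for the Schubert classes themselves (Corollary \ref{cor:chain}).

Over $\Z$ we use Bott's generators. Let $G/P\subset\OK$ be the orbit of $t_{\Theta^\vee}$, which is the adjoint variety. The image of its homology is spanned by classes $\beta_u$ with $u\in W^P$ (see Subsection \ref{sub:bott}). Denote by $c_{u,v}^w$ the Schubert structure constants of $H^*(G/B)$.

\begin{thm}\label{thm:bott}
For $u\in W^P$ and $y\in\Wam$, we have
$$\beta_u\cdot\xi_y=\sum_{x}\ \sum_{w,v} m(x,\,wt_{-\Theta^\vee}v^{-1})\;c_{u,v}^w\;\xi_{xy}.$$
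Here $x\in\Wa$ satisfies $\ell(xy)=\ell(x)+\ell(y)$ and $xy\in\Wam$, and $(w,v)\in W^P\times W$ satisfies $x\lessdot wt_{-\Theta^\vee}v^{-1}$.
\end{thm}

The classes $\beta_u$ generate $H_*(\OK,\Z)$ except in types $A_1$ and $C_r$, where the classes of Corollary \ref{cor:chain} do. So every type has integral generators with a positive Pieri formula.

\medskip

Pieri formulas for Schubert generators were found type by type: in type $A$ in \cite{Lam,LLMS} and equivariantly in \cite{LS2}, in type $C$ in \cite{LSS}, and in types $B$ and $D$ in \cite{Pon}. We know of no earlier uniform formula for a set of generators. The idea of applying a weighted down operator to the class of a translation is due, in type $A$, to Berg, Saliola and Serrano \cite{BSS}. Our proof of Theorem \ref{thm:gen} uses the relation between $G/B$ and the Toda lattice \cite{Kim,Kostant}. It linearizes the Toda equations at a pole, as is done in their Painlev\'e analysis (see \cite{FH}).

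These results fall short of the central problem of the subject, which is a Littlewood--Richardson rule for all products $\xi_x\cdot\xi_y$. Hodges and Yin \cite{HY} recently gave such a rule for the degree zero invariants in type $A$. We have not been able to extend it to positive degree or to other types. Moreover, in types $D$, $E$ and $F$ our generators are nonnegative combinations of Schubert classes, and in general not single ones.

\section{Notations}

This section recalls the results that we use without proof.

\subsection{Affine Weyl groups}

Let $I=\{1,\dots,r\}$, let $Q^\vee\subset P^\vee$ be the coroot and coweight lattices, and let $2\rho$ be the sum of the positive roots. We set
$$a_{ij}=\scal{\alpha_i^\vee,\alpha_j},\qquad n_i=n_{\alpha_i},\qquad b_i=\scal{\varpi_i^\vee,2\rho}.$$
Let $\kappa$ be the $W$-equivariant linear map from coweights to weights such that $\kappa(\gamma^\vee)=n_\gamma\gamma$.

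The group $\Wa=Q^\vee\rtimes W$ has Coxeter generators $s_i$ for $i\in I$ and $s_0=t_{\Theta^\vee}s_\Theta$. Each $x\in\Wt=P^\vee\rtimes W$ has a unique factorization $x=\tau\widehat x$ with $\ell(\tau)=0$ and $\widehat x\in\Wa$. The length and the Bruhat order on $\tau\Wa$ are those of $\Wa$.

The set $\Wtm$ of minimal representatives of $\Wt/W$ consists of the elements $wt_\lambda$ with $\lambda$ antidominant and $w$ minimal in $w\,{\rm Stab}_W(\lambda)$. For these elements,
\begin{equation}\label{eq:length}
\ell(wt_\lambda)=-\scal{\lambda,2\rho}-\ell(w).
\end{equation}

\subsection{The extended nil-Hecke ring}

Let $S$ be the symmetric algebra of the weight lattice and $F$ its field of fractions. Translations act trivially on $F$. In the twisted group algebra $\bigoplus_{x\in\Wt}F\delta_x$, set
$$A_i=\alpha_i^{-1}(\delta_{s_i}-1)\quad\text{for } 0\le i\le r,\qquad\text{with }\alpha_0=-\Theta.$$
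For a reduced expression $x=\tau s_{i_1}\cdots s_{i_k}$, set $A_x=\delta_\tau A_{i_1}\cdots A_{i_k}$. The extended nil-Hecke ring is $\At=\bigoplus_x SA_x$. Our $A_i$ correspond to those of \cite{CP} under the automorphism of $S$ that changes the sign of all weights.

\subsection{Reminder on $H_*^T(\OKad)$}

We identify $H_*^T(\OKad)$ with the module $\At/J$, where $J=\sum_{i\in I}\At A_i$. The Schubert class $\xi_y$, for $y\in\Wtm$, is the image of $A_y$. Thus
\begin{equation}\label{eq:action}
A_x\cdot\xi_y=\begin{cases}\xi_{xy}&\text{if }\ell(xy)=\ell(x)+\ell(y)\text{ and }xy\in\Wtm,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
The class of the fixed point $t_\mu$ is $\psi_\mu=\delta_{t_\mu}\cdot\xi_e$. Non-equivariant statements are obtained by applying $\Z\otimes_S-$.

\begin{fact}[{\cite[Sections 5 and 7]{CP}}]\label{fact:j}
There is an $S$-algebra isomorphism $j$ from $H_*^T(\OKad)$ onto the centralizer of $S$ in $\At$, and the following hold.
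\begin{enumerate}
\item We have $j(\xi)\cdot\xi'=\xi\xi'$ and $j(\psi_\mu)=\delta_{t_\mu}$.
\item For $\lambda\in P^\vee$ antidominant, $j(\xi_{t_\lambda})=\sum_{\mu\in W\lambda}A_{t_\mu}$.
\item Non-equivariantly, $\xi_x\xi_{t_\lambda}=\xi_{xt_\lambda}$ for $x\in\Wtm$ and $\lambda$ antidominant.
\item The map $\pi:H_*(\OKad)\to H_*(\OK)$ sending $\xi_x$ to $\xi_{\widehat x}$ is a ring homomorphism.
\end{enumerate}
\end{fact}

For $\lambda\in Q^\vee$, statement (2) is \cite[Proposition 5.4]{Lam}. A non-equivariant form for coweights is in \cite{BBPZ}.

\begin{fact}[Peterson, see \cite{LS}]\label{fact:peterson}
Localize $H_*(\OK)$ at the classes $\xi_{t_\nu}$ with $\nu\in Q^\vee$ antidominant. The resulting ring is isomorphic to $QH^*(G/B)[q_1^{-1},\dots,q_r^{-1}]$ by
$$\xi_{wt_\lambda}\xi_{t_\nu}^{-1}\longmapsto q_{\lambda-\nu}\,\sigma(w),$$
where $\sigma(w)$ is the Schubert class of codimension $\ell(w)$ and $q_i=q_{\alpha_i^\vee}$.
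\end{fact}

\section{Linear sections}

In this section we lift the operation of taking a hyperplane section to a derivation of $\At$, and we deduce Theorem \ref{thm:pieri}.

\subsection{A derivation of the nil-Hecke ring}

\begin{defi}
For $x=t_\mu w\in\Wt$ with $w\in W$, set $h(x)=-\kappa(\mu)\in S$. Let $\nabla$ be the left $F$-linear endomorphism of the twisted group algebra defined by $\nabla\delta_x=h(x)\delta_x$.
\end{defi}

\begin{lemma}\label{lem:chevalley}
The map $\nabla$ is a derivation. It vanishes on $S$ and on $A_i$ for $i\in I$. For $y\in\Wt$ we have
\begin{equation}\label{eq:chevalley}
\nabla A_y=h(y)A_y+\sum_{x\lessdot y}m(x,y)A_x .
\end{equation}
\end{lemma}

\begin{proof}
The first two assertions hold because $h(xy)=h(x)+x(h(y))$ and $h$ vanishes on $W$.

Let $y\in\Wa$. We work for a moment in the nil-Hecke ring over the full affine weight lattice, and let $\Lambda_0$ be the fundamental weight of the node $0$. With our signs, the commutation rule \cite[Proposition 4.3]{KK} reads
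$$\Lambda_0A_y-A_y\Lambda_0=(\Lambda_0-y\Lambda_0)A_y+\sum_{\beta>0,\ ys_\beta\lessdot y}\scal{\Lambda_0,\beta^\vee}A_{ys_\beta}.$$
We also have $\Lambda_0\delta_x-\delta_x\Lambda_0=(\Lambda_0-x\Lambda_0)\delta_x$, and $\Lambda_0-x\Lambda_0\equiv h(x)$ modulo the null root. If $s_\beta=t_{k\gamma^\vee}s_\gamma$, then $\scal{\Lambda_0,\beta^\vee}=|k|n_\gamma$. Setting the null root equal to zero therefore gives (\ref{eq:chevalley}) for $y\in\Wa$.

For $y=\tau\widehat y$, apply the Leibniz rule to $A_y=\delta_\tau A_{\widehat y}$.
\end{proof}

\begin{prop}\label{prop:commute}
The map $\nabla$ induces an $S$-linear derivation of $H_*^T(\OKad)$, and $j\circ\nabla=\nabla\circ j$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:chevalley}, $\nabla$ preserves $\At$, the left ideal $J$ and the centralizer of $S$. It thus commutes with the projection from this centralizer to $\At/J$. By Fact \ref{fact:j}(1), this projection is the algebra isomorphism $j^{-1}$.
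\end{proof}

Non-equivariantly, (\ref{eq:chevalley}) gives
\begin{equation}\label{eq:cap}
\nabla\xi_y=\sum_{x\lessdot y,\ x\in\Wtm}m(x,y)\,\xi_x .
\end{equation}
This is the Chevalley formula, so $\nabla$ is the cap product with the hyperplane class. It commutes with $\pi$. All the weights in (\ref{eq:cap}) are positive, since $xW\ne yW$.

\begin{defi}\label{def:p}
Set $T_i=\pi(\xi_{t_{-\varpi_i^\vee}})\in H_{2b_i}(\OK)$. For $0\le d\le b_i$, set $p_{i,d}=\nabla^{b_i-d}\,T_i$. For $d>b_i$, set $p_{i,d}=0$.
\end{defi}

\subsection{The Pieri formula}

For $f=\sum_nf_nX^n\in S[X]$ and $z_0,\dots,z_k\in S$, consider the divided difference
$$f[z_0,\dots,z_k]=\sum_{n\ge k}f_n\,\mathsf h_{n-k}(z_0,\dots,z_k),$$
where $\mathsf h_l$ is the complete symmetric polynomial of degree $l$.

\begin{prop}\label{prop:equiv}
Let $\lambda\in P^\vee$ be antidominant and let $f\in S[X]$. Then
$$j\big(f(\nabla)\xi_{t_\lambda}\big)=\sum\ \Big(\prod_{l=1}^km(x_{l-1},x_l)\Big)\,f[h(x_0),\dots,h(x_k)]\;A_{x_0},$$
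where the sum runs over all chains $x_0\lessdot\dots\lessdot x_k=t_\mu$ with $k\ge0$ and $\mu\in W\lambda$.
\end{prop}

\begin{proof}
We may assume that $f=X^n$. By Proposition \ref{prop:commute} and Fact \ref{fact:j}(2), the left hand side is $\sum_{\mu\in W\lambda}\nabla^nA_{t_\mu}$. Expand it by applying (\ref{eq:chevalley}) $n$ times. Each application either goes down a covering, or stays at the current element $x$ and contributes the factor $h(x)$. Along a given chain with $k$ coverings, the $n-k$ stationary steps contribute $\mathsf h_{n-k}(h(x_0),\dots,h(x_k))$ in total.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pieri}]
Take $\lambda=-\varpi_i^\vee$ and $f=X^{b_i-d}$. Non-equivariantly, only the chains with $k=b_i-d$ contribute, and their divided difference is $1$. All the $t_\mu$ have length $b_i$ and lie in one coset $\tau\Wa$. Removing $\tau$ does not change the weights. Hence
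$$j(\nabla^{b_i-d}\xi_{t_\lambda})=\sum_{x\in\Wa,\ \ell(x)=d}N_i(x)A_{\tau x}$$
non-equivariantly. Let this element act on $\xi_y$ by (\ref{eq:action}), and apply $\pi$.
\end{proof}

Assume now that $G$ has type $A$, $B$, $C$ or $G_2$, and let $\lambda=-\varpi_i^\vee$ with $i$ as in Theorem \ref{thm:gen}. The Schubert variety of $t_\lambda$ is respectively $\mathbb P^r$, a quadric of dimension $2r-1$, a cone over $\mathbb P^{2r-1}$, or a cone over the adjoint variety of $G_2$. It has one cell in each dimension. The elements of $\Wtm$ below $t_\lambda$ therefore form a chain $u_0\lessdot\dots\lessdot u_{b_i}=t_\lambda$.

\begin{cor}\label{cor:chain}
In these types, for $0\le d\le b_i$, the equivariant element $j(\xi_{u_d})$ is given by the formula of Proposition \ref{prop:equiv} with
$$f=\prod_{l=d+1}^{b_i}\frac{X-h(u_l)}{m(u_{l-1},u_l)}\ \in (\Q\otimes S)[X].$$
\end{cor}

\begin{proof}
By (\ref{eq:chevalley}), we have $(\nabla-h(u_l))\xi_{u_l}=m(u_{l-1},u_l)\,\xi_{u_{l-1}}$.
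\end{proof}

\begin{example}
In type $A_3$, write $A_{210}$ for $A_{s_2s_1s_0}$ and similarly for other elements. The last example of \cite{CP} gives, non-equivariantly,
$$j(\xi_{210})=A_{210}+A_{321}+A_{032}+A_{103}.$$
The images of the four terms under $\nabla$ are $A_{21}+A_{20}+A_{10}$, $0$, $A_{32}$ and $A_{13}+A_{03}$. Since $\nabla\xi_{210}=\xi_{10}$, the element $j(\xi_{10})$ is the sum of the six cyclically decreasing elements of length two. This agrees with \cite{Lam}.
\end{example}

\section{Generators}

We now prove Theorem \ref{thm:gen}. Set $H=H_*(\OK,\Q)$, graded by complex dimension. Since $K$ has the rational homotopy type of a product of spheres of dimensions $2e_k+1$, the ring $H$ is polynomial, with generators in degrees $e_1,\dots,e_r$. It remains to decide which classes $p_{i,d}$ are indecomposable.

\subsection{Toda equations}

By Fact \ref{fact:j}(3) and (4), we have
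\begin{equation}\label{eq:monomial}
\xi_{t_\lambda}=\prod_{i\in I}T_i^{-\scal{\lambda,\alpha_i}}\qquad\text{for }\lambda\in Q^\vee\text{ antidominant.}
\end{equation}
Fact \ref{fact:peterson} thus identifies $H_{\rm loc}=H[T_1^{-1},\dots,T_r^{-1}]$ with the localized rational quantum cohomology of $G/B$. Under this identification,
\begin{equation}\label{eq:q}
q_i=\prod_{k\in I}T_k^{-a_{ik}}.
\end{equation}
Set $\sigma_i=\sigma(s_i)$. The divisor classes generate $H^*(G/B,\Q)$. By induction on the degree, the $\sigma_i$ and the $q_i^{\pm1}$ generate $H_{\rm loc}$. The derivation $\nabla$ extends to $H_{\rm loc}$.

\begin{prop}\label{prop:toda}
For $i\in I$, we have $\nabla T_i/T_i=n_i\sigma_i$ and $\nabla\sigma_i=-n_iq_i$.
\end{prop}

\begin{proof}
Let $\lambda\in Q^\vee$ be such that $\lambda$ and all the $\lambda+\gamma^\vee$, for $\gamma$ a positive root, are regular antidominant. Let $w\in W$. We determine the elements of $\Wam$ covered by $wt_\lambda$.

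Such an element has the form
$$wt_\lambda\cdot t_{n\gamma^\vee}s_\gamma=ws_\gamma t_{\lambda+k\gamma^\vee},\qquad\text{with }\gamma>0\text{ and }n=-\scal{\lambda,\gamma}-k.$$
By (\ref{eq:length}), the covering condition is
$$k\scal{\gamma^\vee,2\rho}+\ell(ws_\gamma)-\ell(w)=1.$$
We have $|\ell(ws_\gamma)-\ell(w)|\le\ell(s_\gamma)\le\scal{\gamma^\vee,2\rho}-1$ (see \cite{BFP}), so $k\in\{0,1\}$. Conversely, each solution with $k\in\{0,1\}$ gives a covering in $\Wam$, of weight $n_\gamma(-\scal{\lambda,\gamma}-k)$. These are the edges of the quantum Bruhat graph, as in \cite[Section 4]{LS}.

For $w=e$, the solutions are $k=0$ with $\gamma$ simple. Thus (\ref{eq:cap}) gives
$$\nabla\xi_{t_\lambda}/\xi_{t_\lambda}=-\sum_i\scal{\lambda,\alpha_i}\,n_i\sigma_i .$$
By (\ref{eq:monomial}), the left hand side is also $-\sum_i\scal{\lambda,\alpha_i}\nabla T_i/T_i$. The admissible $\lambda$ are Zariski dense, so the first identity follows.

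For $w=s_i$, the only solution with $k=1$ is $\gamma=\alpha_i$. Apply $\nabla$ to $\xi_{s_it_\lambda}=\sigma_i\xi_{t_\lambda}$ and divide by $\xi_{t_\lambda}$. We get
$$\nabla\sigma_i+\sigma_i\frac{\nabla\xi_{t_\lambda}}{\xi_{t_\lambda}}
=-\sum_{\gamma>0,\ \ell(s_is_\gamma)=2}n_\gamma\scal{\lambda,\gamma}\,\sigma(s_is_\gamma)-n_i\big(\scal{\lambda,\alpha_i}+1\big)q_i .$$
Both sides are affine functions of $\lambda$. Their constant terms give the second identity.
\end{proof}

\subsection{Indecomposable classes}

Let $\epsilon:H\to\Q$ be the augmentation and $H_+$ its kernel. For $d\ge1$, let $V_d$ be the space of linear forms on $H$ that are supported in degree $d$ and vanish on $H_+^2$. It is dual to the space of indecomposables of degree $d$, so its dimension is the multiplicity of $d$ as an exponent.

Consider the matrix $M=(b_ia_{ik})_{i,k\in I}$. Set $c_i=\epsilon(\nabla^{b_i}T_i)/b_i!$. Every $y\neq e$ in $\Wam$ covers an element of $\Wam$, so (\ref{eq:cap}) shows that $c_i>0$. For $D\in V_d$, define $v(D)\in\Q^I$ by
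$$v(D)_i=\frac{D(p_{i,d})}{c_i\,(b_i-d)!}\quad\text{if }d\le b_i,\qquad v(D)_i=0\quad\text{otherwise.}$$

\begin{prop}\label{prop:eigen}
The map $D\mapsto v(D)$ is an isomorphism from $V_d$ onto the eigenspace of $M$ for the eigenvalue $d(d+1)$.
\end{prop}

\begin{proof}
Let $D\in V_d$ and $v=v(D)$. Let $s$ and $\eta$ be variables with $\eta^2=0$. The map $\epsilon+\eta D$ is a ring homomorphism, and $\nabla$ is a locally nilpotent derivation of $H$. Hence
$$\Psi=(\epsilon+\eta D)\circ\exp(s\nabla):H\longrightarrow\Q[s,\eta]/(\eta^2)$$
is a ring homomorphism, and $\Psi\circ\nabla=\frac{d}{ds}\circ\Psi$. By the definition of $v$,
$$\Psi(T_i)=c_is^{b_i}(1+\eta v_is^{-d}).$$
These elements are units once $s$ is inverted. So $\Psi$ extends to $H_{\rm loc}$, and the extension still intertwines the two derivations.

The first identity of Proposition \ref{prop:toda} and (\ref{eq:q}) give
\begin{align}
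n_i\Psi(\sigma_i)&=b_is^{-1}-\eta\,d\,v_is^{-d-1},\label{eq:psisigma}\\
\Psi(q_i)&=C_is^{-2}\Big(1-\eta s^{-d}\sum_ka_{ik}v_k\Big),\label{eq:psiq}
\end{align}
for some $C_i\in\Q^*$. Here we used $\sum_ka_{ik}b_k=\scal{\alpha_i^\vee,2\rho}=2$. By the second identity of Proposition \ref{prop:toda}, the derivative of (\ref{eq:psisigma}) equals $-n_i^2\Psi(q_i)$. The terms without $\eta$ give $n_i^2C_i=b_i$. The terms in $\eta$ then give
$$d(d+1)v_i=b_i\sum_ka_{ik}v_k .$$
So $v$ lies in the stated eigenspace.

Assume that $v=0$. By (\ref{eq:psisigma}) and (\ref{eq:psiq}), $\Psi$ maps the generators $\sigma_i$ and $q_i^{\pm1}$ of $H_{\rm loc}$ into $\Q[s^{\pm1}]$. It follows that $D\circ\exp(s\nabla)$ vanishes on $H$. Setting $s=0$ gives $D=0$, so our map is injective.

Finally, we have $\sum_d\dim V_d=r$, and the numbers $d(d+1)$ are distinct. Since $M$ has size $r$, all these injections are bijective.
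\end{proof}

\subsection{The result}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Suppose that no eigenvector of $M$ has a zero $i$-th coordinate. By Proposition \ref{prop:eigen}, the map $D\mapsto D(p_{i,d})$ is then injective on $V_d$. So $p_{i,d}$ spans the indecomposables of degree $d$ for each $d$, and the classes $p_{i,e_k}$ are free generators of $H$.

Let $v$ be an eigenvector, with eigenvalue $\theta$. If $v$ vanishes at a node $k$ and at all its neighbours but one, then the $k$-th row of $Mv=\theta v$ shows that it vanishes at the last neighbour as well. When the Dynkin diagram is a path, $v$ therefore cannot vanish at an end. This settles types $A$, $B$, $C$, $F$ and $G$.

In type $E_r$, assume that $v_r=0$. Then $v_k=0$ for $4\le k\le r$, and the fourth row gives $v_3=-v_2$. If $v_2=0$, the third row gives $v_1=0$, so that $v=0$. Hence $v_2$ and $v_3$ are not zero. The second row gives $\theta=2b_2$. The first and third rows then imply
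$$(2b_1-2b_2)(2b_3-2b_2)=b_1b_3 .$$
For $r=6,7,8$, the triple $(b_1,b_2,b_3)$ is $(16,22,30)$, $(34,49,66)$ and $(92,136,182)$ respectively. The left hand side is negative in each case, which is a contradiction.

In type $D_r$, assume that $v_1=0$. Then $v$ is a multiple of $v^\circ=(0,\dots,0,1,-1)$, which is an eigenvector with eigenvalue $2b_r=r(r-1)$. So $p_{1,d}$ spans the indecomposables of degree $d$ when $d\ne r-1$.

It remains to treat the degree $r-1$. If $r$ is odd, the exponent $r-1$ is simple and its eigenspace is spanned by $v^\circ$. Thus $p_{r,r-1}$ is indecomposable. If $r$ is even, the eigenspace has dimension two and $v\mapsto(v_1,v_r)$ is injective on it. Thus $p_{1,r-1}$ and $p_{r,r-1}$ form a basis of the indecomposables of degree $r-1$.
\end{proof}

\begin{example}
In type $G_2$ we have $(b_1,b_2)=(10,6)$ and
$$M=\begin{pmatrix}20&-30\\-6&12\end{pmatrix}.$$
The eigenvectors are $(5,3)$ and $(3,-1)$, with eigenvalues $1\cdot2$ and $5\cdot6$. Hence $H=\Q[p_{2,1},p_{2,5}]$.
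\end{example}

\section{Integral Pieri formulas}

In this last section we work non-equivariantly and over $\Z$, and we prove Theorem \ref{thm:bott}. We write $j(\xi_z)=\sum_yj_z^yA_y$.

\subsection{Classical coefficients}

Let $\lambda\in Q^\vee$ be antidominant, and let $W^\lambda$ be the set of minimal representatives of $W/{\rm Stab}_W(\lambda)$. Each element of $Wt_\lambda W$ is uniquely of the form $wt_\lambda v^{-1}$ with $w\in W^\lambda$ and $v\in W$. The next lemma is a form of the degree zero case of Peterson's theorem. Its geometry is studied by He and Lam \cite{HL}.

\begin{lemma}\label{lem:top}
For $u,w\in W^\lambda$ and $v\in W$, we have $j_{ut_\lambda}^{\,wt_\lambda v^{-1}}=c_{u,v}^w$.
\end{lemma}

\begin{proof}
Set $y=wt_\lambda v^{-1}$ and choose $\nu\in Q^\vee$ regular antidominant. Since $wt_\lambda\in\Wam$, we have $\ell(y)=\ell(t_\lambda)-\ell(w)+\ell(v)$. By (\ref{eq:length}), the lengths add in the product $y\cdot vt_\nu=wt_{\lambda+\nu}$. By (\ref{eq:action}), $j_{ut_\lambda}^y$ is therefore the coefficient of $\xi_{wt_{\lambda+\nu}}$ in $\xi_{ut_\lambda}\xi_{vt_\nu}$. By Fact \ref{fact:peterson}, this is the coefficient of $q_0\,\sigma(w)=\sigma(w)$ in the quantum product of $\sigma(u)$ and $\sigma(v)$.
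\end{proof}

\subsection{Bott's generators}\label{sub:bott}

Take $\lambda=-\Theta^\vee$, so that $W^\lambda=W^P$ and $Wt_\lambda W=Ws_0W$.

\begin{defi}
For $u\in W^P$, set $\beta_u=\nabla\xi_{ut_{-\Theta^\vee}}$.
\end{defi}

\begin{prop}
The classes $\beta_u$ span the image of $H_*(G/P)$ in $H_*(\OK)$. They generate the ring $H_*(\OK,\Z)$ unless $G$ has type $A_1$ or $C_r$ with $r\ge2$.
\end{prop}

\begin{proof}
The classes $\xi_{ut_\lambda}$ with $u\in W^P$ are exactly the nonzero elements $A_vA_0\cdot\xi_e$ with $v\in W$. Equivariantly we have $\nabla A_v=0$ and $\nabla A_0=\delta_{s_0}$. Hence
$$\nabla(A_vA_0\cdot\xi_e)=A_v\cdot\psi_{\Theta^\vee}.$$
The class of a fixed point generates $H_*^T(G/P)$ as a module over the nil-Hecke ring of $W$. This proves the first assertion.

Bott \cite[Theorem 1]{Bott} proved that the homology of the orbit of $t_\mu$, for $\mu\in Q^\vee$, generates $H_*(\OK,\Z)$ as soon as every root takes the value $1$ on some element of $W\mu$. For $\mu=\Theta^\vee$, this condition holds in all types but those excluded.
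\end{proof}

In the excluded types, the Schubert classes of the variety of $t_{-\Theta^\vee}$ generate the integral homology ring \cite{LM}. These classes are covered by Corollary \ref{cor:chain}, type $A_1$ being regarded as $C_1$: the proof of that corollary applies to $\lambda=-\Theta^\vee$.

\begin{proof}[Proof of Theorem \ref{thm:bott}]
Set $z=ut_\lambda$. By Proposition \ref{prop:commute} and (\ref{eq:chevalley}), the coefficient of $A_x$ in $j(\beta_u)$ is
\begin{equation}\label{eq:sum}
\sum_{x'\gtrdot x}m(x,x')\,j_z^{x'}.
\end{equation}

The equivariant class $\xi_z$ is an $F$-linear combination of $\psi_0$ and the $\psi_\mu$ with $\mu\in W\Theta^\vee$. Its image under $j$ is the same combination of the $\delta_{t_\mu}$. The set $W\cup Ws_0W$ contains these translations and is a lower set for the Bruhat order. So $j_z^{x'}=0$ unless $x'\in W\cup Ws_0W$.

If $x'\in W$, then $x\in W$ and $m(x,x')=0$. Only the elements $x'=wt_\lambda v^{-1}$ thus contribute to (\ref{eq:sum}), and for them $j_z^{x'}=c_{u,v}^w$ by Lemma \ref{lem:top}. We conclude by Fact \ref{fact:j}(1) and (\ref{eq:action}).
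\end{proof}

\begin{remark}
For the Schubert class $\xi_{ut_{-\Theta^\vee}}$ itself, Lemma \ref{lem:top} gives all the coefficients $j^x$ with $x\notin W$. We have no uniform positive formula for those with $x\in W$. They disappear on taking a hyperplane section, which is why Theorem \ref{thm:bott} is stated for the classes $\beta_u$.
\end{remark}

\end{document}
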